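\documentclass[aps,prl,twocolumn,nofootinbib,amssymb,amsmath,amsfonts]{revtex4}

\begin{document}

\title{Crosscaps in gravity and the value of the Barbero--Immirzi parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On orientable spacetimes, a Barbero--Immirzi field coupled to the Nieh--Yan density has an exact shift symmetry, which obstructs a Peccei--Quinn mechanism. We show that this symmetry is lost on non-orientable spacetimes. For any topology and any positive conformal geometry, the Euclidean action, extremized over the conformal factor and the field, is exactly $\frac{3\pi}{2G}(A+B\cosh\beta_\infty)$. Here $A\geq0$, and $B>0$ if and only if spacetime is non-orientable. A sum over these geometries with positive weights therefore gives a potential with a unique minimum. We compute the displacement of the minimum by the gravitational vacuum angle, and exhibit an exact instanton that carries Nieh--Yan charge without emitting a baby universe.
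\end{abstract}

\maketitle

\section{General Remarks}

The geometrical spectra of Loop Quantum Gravity depend on a number that the theory leaves undetermined, the Barbero--Immirzi (BI) parameter \cite{AL}. Classically it multiplies the Holst term \cite{Holst} or, when torsion is allowed, the Nieh--Yan (NY) density \cite{NY,DKS},
\begin{equation}
T^a\wedge T_a-e_a\wedge e_b\wedge R^{ab}=dH\,,\qquad H\equiv e_a\wedge T^a\,.
\end{equation}
If the coefficient $\beta$ of this density is made a field, torsion supplies its kinetic term and forces it to be a pseudo-scalar \cite{CM}.

Mercuri \cite{Mer} observed that such a field absorbs the quadratically divergent NY term of the chiral anomaly \cite{CZ}. He then proposed that it is fixed by the analog of the Peccei--Quinn mechanism \cite{PQ}. The anomaly was used to trade the coupling $\partial_\mu\beta\,J^\mu_{(A)}$ for a coupling to the Pontryagin density, whose stationary point gives $\langle\beta\rangle=-\frac43\tilde\theta$, with $\tilde\theta$ the gravitational vacuum angle.

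Karananas, Shaposhnikov and Zell \cite{KSZ} showed that arguments of this kind fail. The original coupling is invariant under $\beta\to\beta+{\rm const}$, so no rewriting of it can produce a potential. The alternative they propose needs a different action, together with quantum corrections that depend on its ultraviolet completion. Kaul and Sengupta \cite{KS} did find a vacuum energy depending on the BI parameter, from the semi-wormholes \cite{GS} of an additional two-form field. There, however, the parameter is a constant that labels a state of baby universes. Neither work fixes $\beta$ in the theory of \cite{Mer}.

In this letter we keep that theory and use the pseudo-scalar nature of $\beta$. If reflections are gauged, the gravitational path integral includes non-orientable manifolds \cite{HN,MR}. A pseudo-scalar changes sign around an orientation-reversing loop, so on such manifolds it cannot be shifted by a constant. The next Section gives the resulting dependence of the action on $\beta$ exactly, in the form of a positive action theorem that assumes no symmetry. The following one derives the potential and the relation between $\langle\beta\rangle$ and $\tilde\theta$, under explicit hypotheses on the path integral. The last Section discusses consequences and limitations.

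Several of the tools are known. The treatment of the conformal factor is that of \cite{GHP,GP}, and the doubling argument is close to the one behind the mass--capacity inequality \cite{Bray}. The variables that linearize the scalar equations go back to \cite{Bek}. They were used on $\mathbb{RP}^4$ in \cite{KTW}, for $O(4)$-symmetric cosmological instantons in which the conformal factor is the twisted field. A hyperbolic cosine of a massless field is familiar from minisuperspace wormhole wave functions \cite{Garay}. To our knowledge, the formula for general non-orientable geometries and its consequences for the BI parameter are new.

\section{The loss of the shift symmetry as a consequence of non-orientability}

As in \cite{Mer}, we study the purely gravitational vacuum. Spacetime is $M=N\setminus\{p\}$, where $N$ is a closed connected four-manifold and $p$ is the point at infinity. Let $\tilde N$ be the orientation double cover of $N$, with deck transformation $\sigma$. It is connected if and only if $N$ is non-orientable. Scalars and pseudo-scalars are functions on $\tilde N$ that are even and odd under $\sigma$, respectively. The point $p$ has two preimages $p_1,p_2$, and $\beta_\infty$ denotes the value of $\beta$ at $p_1$.

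With frame metric $\delta_{ab}$, the Euclidean action is
\begin{align}\label{first}
I=&-\frac{1}{16\pi G}\int e_a\wedge e_b\wedge\star R^{ab}+\frac{i}{16\pi G}\int d\beta\wedge H\nonumber\\
&-\frac{1}{8\pi G}\oint({\cal K}-{\cal K}_0)\,.
\end{align}
The NY term has been integrated by parts, as is appropriate at fixed $\beta_\infty$. Here ${\cal K}$ is the mean curvature of a large sphere, and ${\cal K}_0$ is that of a round sphere of equal area in flat space. The integrands are densities, so no orientation is needed.

Write $H=6\star k$. The axial part of the contortion, $K^{ab}=\epsilon^{ab}{}_{cd}\,e^ck^d$, adds $(6k^2+6i\,k\cdot\nabla\beta)/16\pi G$ to the Lagrangian. Its other parts have no source and vanish. Hence $k=-\frac i2d\beta$, and
\begin{equation}\label{second}
I=-\frac{1}{16\pi G}\int\Big(R_g-\frac32|\nabla\beta|^2\Big)dV-\frac{1}{8\pi G}\oint({\cal K}-{\cal K}_0)\,,
\end{equation}
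where $R_g$ is the torsion-free scalar curvature of the metric $g$. The kinetic term agrees with that of \cite{Mer}.

The equation for $\beta$ is $dH=0$. On an orientable $M$, Stokes' theorem then sets the NY charge $Q=\frac{1}{16\pi G}\oint H$ to zero. On a non-orientable $M$ the theorem does not apply to the ordinary three-form $H$, and $Q$ need not vanish.

By a \emph{conformal geometry} we mean $(N,p)$ together with a smooth conformal class and a choice of scale at $p$. We pick a representative $h$ with $\det h=1$ in normal coordinates near $p$, which is always possible \cite{Gun}, and let $r$ be the distance from $p$. The configurations considered are
\begin{align}\label{falloff}
g&=\Omega^2h\,,\qquad \Omega=r^{-2}+a+O''(r)\,,\nonumber\\
\beta&=\beta_\infty+\beta_2\,r^2+O''(r^3)\,,
\end{align}
with $\Omega>0$ and $a,\beta_2$ constant. The symbol $O''(r^n)$ means that the $j$-th derivatives are $O(r^{n-j})$ for $j\leq2$. These metrics are asymptotically Euclidean, with radial coordinate $1/r$.

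The geometry is called \emph{positive} if $L=-6\Delta_h+R_h$ is a positive operator on $N$. It is then positive on $\tilde N$ too, since its lowest eigenfunction lifts to a positive eigenfunction. Define Green functions on $\tilde N$ by $LG_i=24\pi^2\delta_{p_i}$, so that $G_2=G_1\circ\sigma$. Near $p_1$ one has \cite{LP}
\begin{equation}\label{green}
G_1=r^{-2}+A+O''(r)\,,\qquad G_2=B+O''(r)\,.
\end{equation}
We use two standard facts. By the maximum principle, $G_i$ is strictly positive on the component of $\tilde N$ containing $p_i$, and it vanishes on any other component. By the positive mass theorem \cite{SY,LP}, $A\geq0$, with equality only if that component is conformal to the round $S^4$.

\medskip\noindent
{\bf Theorem.} \emph{Let $(g,\beta)$ be a real configuration of the form (\ref{falloff}) that obeys the trace equation $R_g=\frac32|\nabla\beta|^2$. Then its conformal geometry is positive, and}
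\begin{equation}\label{main}
I\geq I_*\equiv\frac{3\pi}{2G}\left(A+B\cosh\beta_\infty\right),
\end{equation}
\emph{with equality if and only if $\Delta_g\beta=0$. For each positive geometry and each real $\beta_\infty$, exactly one configuration solves both equations. Moreover $A\geq0$, while $B=0$ if $N$ is orientable and $B>0$ if it is not. In the latter case, $A=0$ only for the round $\mathbb{RP}^4$.}

\medskip\noindent
\emph{Proof.} We begin with the boundary term. The sphere $r=\varepsilon$ has area $2\pi^2\varepsilon^{-3}[1+3a\varepsilon^2+O(\varepsilon^3)]$, so
\[
\oint{\cal K}_0=6\pi^2(\varepsilon^{-2}+2a)+O(\varepsilon)\,.
\]
Its outward normal is $-\Omega^{-1}\partial_r$. Integrating $-\Omega^{-1}\partial_r(\Omega^3r^3)$ over the unit sphere gives $\oint{\cal K}=6\pi^2\varepsilon^{-2}+O(\varepsilon)$. Since $R_g=\Omega^{-3}L\Omega$, we obtain
\begin{equation}\label{Iomega}
16\pi G\,I=24\pi^2a-\int_N\Omega L_\beta\Omega\,,
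\end{equation}
where $L_\beta=L-\frac32|\nabla\beta|_h^2$ and integrals in this proof use the measure of $h$ away from $p$.

Next we record a form of Green's identity. Suppose that $\Gamma=r^{-2}+{\rm const}+O''(r)$ is annihilated by $L$ away from $p$, and that $\xi=\xi(p)+O''(r)$ has the same parity as $\Gamma$. Then
\begin{equation}\label{GI}
\int_N\Gamma L\xi=24\pi^2\xi(p)\,.
\end{equation}
The same holds with $L_\beta$ in place of $L$.

The trace equation reads $L_\beta\Omega=0$. Apply (\ref{GI}) with $\Gamma=\Omega$ to the lowest eigenfunction $\psi>0$ of $L_\beta$, with eigenvalue $\lambda$. This gives $\lambda\int\Omega\psi=24\pi^2\psi(p)>0$. Hence $L\geq L_\beta>0$, and the geometry is positive.

Now take \emph{any} configuration (\ref{falloff}) on a positive geometry, and set
\[
X=\Omega\cosh\frac\beta2\,,\qquad Y=\Omega\sinh\frac\beta2\,.
\]
The function $X$ is even and $Y$ is odd. Direct differentiation gives
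\begin{equation}\label{lin}
(X\pm Y)L(X\mp Y)=\Omega L_\beta\Omega\pm3\nabla\!\cdot\!(\Omega^2\nabla\beta)\,.
\end{equation}
Thus $\Omega L_\beta\Omega=XLX-YLY$, and the two field equations together are equivalent to $LX=LY=0$. With $c=\cosh\frac{\beta_\infty}{2}$ and $s=\sinh\frac{\beta_\infty}{2}$, write
\[
X=c\,(G_1+G_2)+\xi\,,\qquad Y=s\,(G_1-G_2)+\eta\,.
\]
Near $p_1$, both $\xi$ and $\eta$ are a constant plus $O''(r)$. Expanding $\Omega^2=X^2-Y^2$ there yields
\[
a=c^2(A+B)-s^2(A-B)+c\,\xi(p_1)-s\,\eta(p_1)\,,
\]
while (\ref{GI}) yields
\begin{align*}
\int XLX&=24\pi^2c\,\xi(p_1)+\int\xi L\xi\,,\\
\int YLY&=24\pi^2s\,\eta(p_1)+\int\eta L\eta\,.
\end{align*}
The linear terms cancel in (\ref{Iomega}). Using $c^2-s^2=1$ and $c^2+s^2=\cosh\beta_\infty$, we arrive at the exact identity
\begin{equation}\label{identity}
I=I_*+\frac{1}{16\pi G}\left(\int_N\eta L\eta-\int_N\xi L\xi\right).
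\end{equation}

Since $L>0$, the only solution of both field equations is $\xi=\eta=0$, that is,
\begin{equation}\label{sol}
\Omega\,e^{\pm\beta/2}=e^{\pm\beta_\infty/2}G_1+e^{\mp\beta_\infty/2}G_2\,.
\end{equation}
The right-hand sides are positive, so this is an allowed configuration. Its action is $I_*$.

Suppose that only the trace equation holds. Equations (\ref{Iomega}) and (\ref{GI}) give
\[
I(\Omega+\delta,\beta)=I(\Omega,\beta)-\frac{1}{16\pi G}\int\delta L_\beta\delta\,,
\]
so $\Omega$ is the strict maximum of $I$ at fixed $\beta$. Compare it with $\Omega'=c\,(G_1+G_2)/\cosh\frac\beta2$, for which $\xi=0$. By (\ref{identity}),
\[
I(\Omega,\beta)\geq I(\Omega',\beta)\geq I_*\,.
\]
Equality requires $\Omega=\Omega'$ and $\eta=0$, which is (\ref{sol}).

Finally, $B=G_2(p_1)$ is nonzero exactly when $\tilde N$ is connected. If it is connected and $A=0$, then $\sigma$ is a free conformal involution of the round $S^4$. A finite group of M\"obius maps is conjugate into $O(5)$, whose only free involution is $-1$. Hence $N$ is the round $\mathbb{RP}^4$. $\square$

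\medskip
The simplest case is the crosscap, $N=\mathbb{RP}^4$. In flat coordinates $x$ with $p_1$ at infinity and $\rho=|x|$, we have $G_1=1$, $G_2=B/\rho^2$ and $\sigma(x)=-Bx/\rho^2$. Equation (\ref{sol}) gives
\begin{equation}\label{cross}
ds^2=\Big(1+\frac{2B\cosh\beta_\infty}{\rho^2}+\frac{B^2}{\rho^4}\Big)dx^2\,,\qquad x\sim\sigma(x)\,.
\end{equation}
Let $\ell$ be the areal radius, and let a dot denote the derivative with respect to proper radial distance. Then
\begin{align*}
\ell^2&=\rho^2+2B\cosh\beta_\infty+B^2/\rho^2\,,\\
\dot\ell&=\frac{\rho^2-B^2/\rho^2}{\ell^2}\,,\qquad \frac{\ell\dot\beta}{2}=\frac{2B\sinh\beta_\infty}{\ell^2}\,.
\end{align*}
The one remaining Einstein equation is the constraint $1+\frac14\ell^2\dot\beta^2-\dot\ell^2=0$, whose left-hand side evaluates to $4B\cosh\beta_\infty/\ell^2$. For real $\beta_\infty$ the crosscap is therefore a constrained instanton.

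At $\beta_\infty=\pm i\pi/2$ it solves all the field equations, with real metric and real torsion. It is the antipodal quotient of the Giddings--Strominger wormhole \cite{GS}, and it is smooth, complete and has a single end. Its NY charge is $Q=\pm3\pi B/2G$, and its action at fixed charge is $I-i\beta_\infty Q=\pi|Q|/2$. The charge is absorbed by the crosscap, and no baby universe is emitted.

\section{The BI parameter as a consequence of the sum over geometries}

To obtain a potential we must specify the path integral. We assume the following.

(i) Reflections are gauged, and non-orientable geometries have nonzero weight.

(ii) Following \cite{GHP}, on each positive conformal geometry the fields $\Omega$ and $\beta$ are expanded about their stationary point, with the contour of the conformal mode rotated.

(iii) The remaining sum over these geometries is performed with a positive measure $\mu$ that does not depend on $\beta_\infty$, and is regulated so that the averages below converge.

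The independence required in (iii) is natural, because the fluctuation terms in (\ref{identity}) do not contain $\beta_\infty$. Positivity is a genuine hypothesis. It excludes, for instance, a discrete vacuum angle that attaches a sign to each crosscap.

Writing $\beta$ for $\beta_\infty$ and $b=3\pi B/2G$, we have
\begin{equation}\label{Z}
Z(\beta)=\int d\mu\;e^{-3\pi A/2G}\,e^{-b\cosh\beta}\,.
\end{equation}
By the Theorem, the orientable terms are constant and every non-orientable term decreases strictly with $|\beta|$. The vacuum energy, which is proportional to $-\ln Z$, therefore has a \emph{unique global minimum} at $\beta=0$ and no other stationary point. This conclusion needs no diluteness, since $N$ may contain any number of crosscaps and handles.

In a dilute gas, single insertions exponentiate. Let $d\nu$ be the weight of non-orientable insertions per unit four-volume, including the factor that contains $A$. Then
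\begin{equation}\label{V}
V(\beta)=-\int d\nu\;e^{-b\cosh\beta}\,.
\end{equation}
The kinetic term in (\ref{second}) gives $m_\beta^2=\frac{16\pi G}{3}V''(0)$, so
\begin{equation}\label{mass}
m_\beta^2=8\pi^2\,n\,\langle B\rangle\,.
\end{equation}
Here $n=\int d\nu\,e^{-b}$ is the density of insertions, and $\langle\cdot\rangle$ is the average over non-orientable geometries at $\beta=0$. As shown below, $8\pi^2B$ is a capacity, so (\ref{mass}) has the form known from perforated media \cite{RT}. From $1-e^{-x}\leq x$ we also get, for any $\nu$ and any $\beta\neq0$,
\begin{equation}
0<V(\beta)-V(0)\leq\frac{3m_\beta^2}{16\pi G}\,(\cosh\beta-1)\,.
\end{equation}

The position of the minimum can be checked without (ii) and without the two-derivative truncation, by the argument of Vafa and Witten \cite{VW}. Replace the Hilbert--Palatini term by any real functional of $e$ and $\omega$ for which the integral over real fields converges. The field $\beta$ is then a multiplier that imposes $dH=0$, and
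\[
Z(\beta)=\int d\mu'\,e^{-i\beta Q}
\]
with $\mu'$ positive. Hence $|Z(\beta)|\leq Z(0)$. The inequality is strict for $\beta\neq0$ unless $Q$ is confined to a discrete set. Again, only non-orientable manifolds contribute with $Q\neq0$.

We now include the vacuum angle of \cite{Mer},
\begin{equation}\label{theta}
I_\theta=-\frac{i}{8\pi^2}\int\tilde\theta(x)\,R^{ab}\wedge R_{ab}\,,
\end{equation}
where $R^{ab}$ is the curvature of the full connection. When reflections are gauged, a generic angle must be the expectation value of a pseudo-scalar. We treat it as a background, $\tilde\theta(x)=\tilde\theta f(x)$, with $f$ odd and $f(p_1)=1$.

To first order in $\tilde\theta$, the stationary action changes by $I_\theta$ evaluated on (\ref{sol}). For small $\beta_\infty$ that solution is
\begin{equation}
g=g_0+O(\beta_\infty^2)\,,\qquad \beta=\beta_\infty u+O(\beta_\infty^3)\,,
\end{equation}
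where
\[
g_0=(G_1+G_2)^2h\,,\qquad u=\frac{G_1-G_2}{G_1+G_2}\,.
\]
The metric $g_0$ is scalar-flat and $u$ is harmonic for it. At infinity $u=1-2Br^2+O''(r^3)$, so an integration by parts gives
\begin{equation}\label{cap}
\|\nabla u\|^2\equiv\int_M|\nabla u|^2dV=8\pi^2B\,.
\end{equation}

Mark torsion-free curvatures by a circle. The part of $R^{ab}\wedge R_{ab}$ linear in the contortion is $2\,d(K^{ab}\wedge\mathring R_{ab})$. Contracting the two $\epsilon$ symbols gives
\[
df\wedge K^{ab}\wedge\mathring R_{ab}=2\,\mathring G^{\mu\nu}\partial_\mu f\,k_\nu\,dV\,,
\]
with $\mathring G^{\mu\nu}$ the Einstein tensor. For $g_0$ this equals the Ricci tensor. We integrate by parts and insert $k=-\frac i2\beta_\infty du$. The boundary term vanishes, because $K^{ab}=O(r^3)$ and $\mathring R_{ab}=O(r^4)$ in an orthonormal frame. The term of order $\tilde\theta\beta_\infty$ in the action is thus $-\tilde\theta\beta_\infty D$, where
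\begin{equation}\label{D}
D=-\frac{1}{4\pi^2}\int_M\mathring R^{\mu\nu}\,\partial_\mu f\,\partial_\nu u\;dV\,.
\end{equation}

Suppose that the field behind $\tilde\theta$ is light on the scale of the insertion. Its profile is then harmonic, so $f=u$. Bochner's identity,
\[
\tfrac12\Delta|\nabla u|^2=|\nabla\nabla u|^2+\mathring R^{\mu\nu}\partial_\mu u\,\partial_\nu u\,,
\]
integrates without a boundary term and gives
\begin{equation}
D=\frac{1}{4\pi^2}\,\|\nabla\nabla u\|^2\,.
\end{equation}
This is strictly positive on every non-orientable geometry, since $\nabla u$ decays at infinity but is not identically zero. Different geometries therefore cannot cancel.

The stationarity condition for $Z$ now reads $\langle b\rangle\beta=\langle D\rangle\tilde\theta$, up to terms of second order in $(\beta,\tilde\theta)$. Since $\langle b\rangle>0$, the minimum persists for small $\tilde\theta$. By (\ref{cap}) it lies at
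\begin{equation}\label{beta0}
\beta_0=\frac{4G}{3\pi}\,\frac{\langle\|\nabla\nabla u\|^2\rangle}{\langle\|\nabla u\|^2\rangle}\;\tilde\theta+O(\tilde\theta^2)\,.
\end{equation}
The overall sign reflects the conventions of (\ref{first}) and (\ref{theta}).

For the crosscap (\ref{cross}) at $\beta_\infty=0$, one has $u=\dot\ell$ and $\ell\dot u=1-u^2$. Harmonicity gives $\ddot u=-3\dot\ell\dot u/\ell$, so $|\nabla\nabla u|^2=12\,u^2\dot u^2/\ell^2$ and
\[
\|\nabla\nabla u\|^2=24\pi^2\int_0^1u^2(1-u^2)\,du=\frac{16\pi^2}{5}\,.
\]
If round crosscaps dominate, then to first order
\begin{equation}
\beta_0=\frac{8G}{15\pi\langle B\rangle}\,\tilde\theta\,.
\end{equation}

\section{Discussion}

The proposal of \cite{Mer} can thus be realized, by a mechanism different from the anomaly. The field $\beta$ above is the total coefficient of the NY density, including the divergent shift produced by a chiral rotation. Equation (\ref{Z}) fixes the finite part that renormalization leaves arbitrary, and it does so through a unique global minimum. Equation (\ref{beta0}) restores the proportionality between $\beta_0$ and $\tilde\theta$, with a geometrical coefficient in place of $-4/3$. The argument of \cite{KSZ} remains correct on orientable manifolds, which for positive geometries are exactly those with $B=0$.

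The Theorem also bears on the imaginary distance bound \cite{MMM,DILY}. That bound was inferred from two-boundary wormholes, and its validity for a single boundary is conjectured in \cite{MMM}. In our normalization it reads $|{\rm Im}\,\beta|\leq\pi/2$. Continuing (\ref{main}), we find that ${\rm Re}\,I_*>0$ inside this strip for every positive non-orientable geometry. On its edges ${\rm Re}\,I_*$ vanishes only for the round $\mathbb{RP}^4$. Just outside, the action of large crosscaps is unbounded below. For a pseudo-scalar with gauged reflections, the same threshold therefore appears directly in the one-boundary action.

The results carry over to a field $\beta_H$ multiplying the Holst term, whose torsion-free action is (\ref{second}) with $\beta_H=\sinh\beta$ \cite{TY}. In that case $I_*\propto A+B\sqrt{1+\beta_H^2}$, and the exact instanton occurs at the self-dual values $\beta_H=\pm i$.

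The status of these statements differs. The Theorem, the identity (\ref{identity}) and the instanton are exact results about the action (\ref{first}). The potential (\ref{V}) and the relation (\ref{beta0}) rest on (i)--(iii), which we have not derived, and the gravitational contour is itself under debate \cite{HKMW}. Equation (\ref{beta0}) also uses the harmonic profile for $\tilde\theta$; for other profiles $D$ is given by (\ref{D}).

We have not computed $n$ or $\langle B\rangle$. They are expected to be dominated by small geometries, where higher-derivative terms can change the shape of $V$ and the coefficient in (\ref{beta0}). The Vafa--Witten argument protects the position of the minimum at $\tilde\theta=0$ against such terms, provided the measure stays positive. Finally, this potential does not involve the QCD angle. It fixes the BI parameter but does not solve the strong $CP$ problem.

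\end{document}
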